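\documentclass[10pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}
\usepackage{lmodern}
\usepackage[margin=3.5cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\RKK}{\mathrm{RKK}}
\newcommand{\Comp}{\mathcal{K}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\flip}{\mathrm{flip}}
\newcommand{\inflate}{\mathrm{inflate}}
\newcommand{\bd}{\partial}
\newcommand{\cZ}{\overline{Z}}
\newcommand{\bZ}{\partial Z}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
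\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[The boundary extension is the Dirac class]{A short proof that the boundary extension is the Dirac class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Emerson has shown that for a group acting geometrically on a negatively curved, simply connected, equivariantly \(\K\)-oriented manifold, the class of the boundary extension is the Dirac class of the action on the sphere at infinity. We derive this from one explicit proper homotopy, which slides a geodesic segment along itself, and the Leibniz rule for the boundary map in \(\K\)-homology. The group may have torsion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this note is to give a short proof of the main theorem of Emerson's article \cite{Em}, Theorem 7.2 there, which describes the boundary extension of a negatively curved group in topological terms.

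Let a discrete group \(\G\) act properly, co-compactly and isometrically on a simply connected \(d\)-manifold \(Z\) of negative curvature, preserving a \(\K\)-orientation. The equivariant \(\K\)-homology of \(Z\) contains the class \([Z]\) of the Dirac operator and the class \([\ev]\) of an orbit. That of the sphere at infinity contains a transverse Dirac class \([\bZ]\), and the class \([\bd_\G]\) of the extension of \(C(\bZ)\rtimes\G\) by the compact operators which comes from compactifying \(\G\). To say that \([\bd_\G]\) is a \emph{Dirac class} is to say that
\begin{equation}\label{eq:goal}
[Z]\times[\bd_\G]=[\ev]\times[\bZ]
\end{equation}
in the equivariant \(\K\)-homology of \(Z\times\bZ\). When \(\G\) has no torsion, the right hand side is the class of a fibre of the unit sphere bundle of \(\G\backslash Z\).

The result was announced for real hyperbolic space in \cite{EN0}. The proof in \cite{Em}, written out for torsion-free groups, passes to the \(\KK\)-theory of the groupoid \(\G\ltimes Z\). It develops equivariant extension theory there and builds an equivariant family of collars at infinity, in order to turn an extension into a wrong-way map. The completely positive splitting given by the collars is compared with one given by a Poisson transform. The return to \(\KK^\G\) is by Kasparov's Poincar\'e duality and a composition of correspondences.

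None of these steps is needed. The point of our proof is that a product \([\ev]\times x\) depends only on the \emph{non-equivariant} class underlying \(x\). One may therefore use constructions centred at a base point of \(Z\), although \(\G\) does not preserve them. We do so twice. Sliding geodesic segments through the base point shows that
\[ [\ev]\times[Z]=(-1)^d\,[Z]\times[\ev], \]
and viewing \(\cZ\) as a Euclidean ball around the base point shows that \([\ev]\times[\bZ]=[\ev]\times\bd[Z]\). Applying the boundary map of \(Z\times\cZ\) to the displayed identity now gives \eqref{eq:goal}.

Several ingredients are not new. The definitions, the orientation of the boundary action, the formula \([\bd_\G]=\bd[\ev]\), and the idea of exchanging \([Z]\) with \([\ev]\) are all taken from \cite{Em}, although we use no result of that paper; on the exchange see Remark \ref{rem:sign}. The exact sequence of the pair \((\cZ,\bZ)\) is the basis of the Gysin sequences of Emerson--Meyer \cite{EM} and Emerson--Nica \cite{EN}. Lemma \ref{lem:shear} is a form of Fell's absorption principle, and our homotopy is a relative of Atiyah's rotation trick \cite{At}.

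Apart from formal properties of Kasparov theory, the computation uses the amenability of the boundary action, which already enters in the definition of \([\bd_\G]\), and the classical fact that the boundary of the Dirac class of a Euclidean ball is the Dirac class of the sphere. That one may speak of \emph{the} transverse Dirac class and \emph{the} Dirac class is a general property of amenable actions. Here, as in \cite{Em}, it comes from Tu's theorem, which plays no part in the computation.

\section{The localization map and Dirac classes}

All spaces are locally compact, Hausdorff and second countable, and crossed products are full. For a \(\G\)-space \(Y\) put
\[ \K^\G_n(Y):=\KK^\G_{-n}(C_0(Y),\C)\cong\K^{-n}(C_0(Y)\rtimes\G). \]
These groups are covariant for proper \(\G\)-maps, are invariant under proper \(\G\)-homotopies, and have restriction maps to open invariant subsets. We write \(x\times y\) for the external product \(x\otimes_\C y\), which is associative and graded commutative \cite{Kas}. For \(x\in\K^\G_*(Y)\) we denote by \(x_0\in\K_*(Y)\) the class obtained by forgetting the group action.

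Throughout, \(Z\) is a simply connected Riemannian \(d\)-manifold of nonpositive sectional curvature, with a proper, co-compact, isometric action of the discrete group \(\G\) and a \(\G\)-equivariant spin\(^c\)-structure. In the language of \cite{Em}, \((\G,Z)\) is a \emph{smooth \(\K\)-oriented group} with \(Z\) nonpositively curved. The manifold \(Z\) is complete, and is a universal proper \(\G\)-space. Its Dirac operator has a class \([Z]\in\K^\G_d(Z)\), and the \emph{localization map} of a \(\G\)-space \(X\) is
\[ \Loc\colon\K^\G_*(X)\to\K^\G_{*+d}(Z\times X),\qquad \Loc(x):=[Z]\times x. \]

Fix a point \(o\in Z\). Let \([\G]\in\K^\G_0(\G)\) be the class of the representation \(C_0(\G)\to\Comp(l^2\G)\) by multiplication operators, with \(\G\) acting by the left regular representation \(\lambda\). The \emph{point class} \([\ev]\in\K^\G_0(Z)\) is the image of \([\G]\) under the proper map \(g\mapsto go\).

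\subsection{Dirac classes}

Let \(X\) be a compact \(\G\)-space. A \emph{\(\KK\)-orientation} of the action makes the projection \(\pr\colon Z\times X\to Z\) into a \(\G\)-equivariant bundle of smooth spin\(^c\)-manifolds, of dimension \(n\) say. The smooth structure on \(X\) may vary with the point of \(Z\). The Dirac operators on the fibres define a class \(\pr!\) in Kasparov's group \(\RKK^\G_{-n}(Z;C(X),\C)\), whose cycles are equivariant families, parameterized by \(Z\), of cycles for \(\K_n(X)\). Forming constant families gives the map
\[ \inflate\colon\K^\G_n(X)\to\RKK^\G_{-n}(Z;C(X),\C). \]

\begin{definition}[\cite{Em}]
A \emph{transverse Dirac class} of a \(\KK\)-oriented action is a class \([X]\in\K^\G_n(X)\) with \(\inflate([X])=\pr!\). Given one, a \emph{Dirac class} of the action is a class \([\widehat{\G\ltimes X}]\in\K^\G_{n-d}(X)\) with
\[ \Loc([\widehat{\G\ltimes X}])=[\ev]\times[X]. \]
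\end{definition}

Evaluating the equation \(\inflate([X])=\pr!\) at \(o\in Z\), we see that
\begin{equation}\label{eq:underlying}
[X]_0\ \text{is the ordinary Dirac class of the spin\(^c\)-manifold}\ \{o\}\times X.
\end{equation}
This is the only property of \([X]\) that our computation will use.

\subsection{Amenable actions}

The following standard fact justifies the definite articles in the statement of the main theorem.

\begin{proposition}\label{prop:unique}
If \(\G\) acts amenably on the compact space \(X\), then \(\inflate\) and \(\Loc\) are bijective on \(\K^\G_*(X)\). So a \(\KK\)-oriented amenable action has exactly one transverse Dirac class and exactly one Dirac class.
\end{proposition}

\begin{proof}
By Tu's theorem \cite{Tu} for the amenable groupoid \(\G\ltimes X\), the identity of \(C(X)\) factors in \(\KK^\G\) through a proper \(\G\)-C*-algebra \(P\). Both maps are defined on \(\KK^\G_*(A,\C)\) for every \(A\), naturally for morphisms in \(\KK^\G\), so it is enough to treat \(A=P\). By \cite[Sections 4 and 7]{MN}, inflation is bijective when \(A\) is proper, and a morphism between proper algebras is invertible in \(\KK^\G\) if it is invertible in \(\KK^H\) for all finite subgroups \(H\). The latter applies to \([Z]\otimes 1_P\), by equivariant Bott periodicity, since a finite subgroup fixes some \(p\in Z\) and \(\exp_p\) linearizes its action.
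\end{proof}

\section{Products with the point class}

For a \(\G\)-space \(Y\), let \(Y_0\) be the same space with the trivial action. We regard non-equivariant classes on \(Y\) as elements of \(\K^\G_*(Y_0)\) by letting \(\G\) act trivially on their cycles.

\begin{lemma}\label{lem:shear}
Let \(m\colon\G\times Y_0\to Z\times Y\) be the proper \(\G\)-map \(m(g,y):=(go,gy)\). Then for every \(x\in\K^\G_*(Y)\),
\[ [\ev]\times x=m_*([\G]\times x_0). \]
In particular, \([\ev]\times x\) depends only on \(x_0\).
\end{lemma}

\begin{proof}
It suffices to prove that \([\G]\times x=s_*([\G]\times x_0)\), where \(s\colon\G\times Y_0\to\G\times Y\) is the map \(s(g,y):=(g,gy)\). Let \((H,\pi,F)\) be a cycle for \(x\), with \(\G\) acting by unitaries \(u_g\). Both classes are represented on \(l^2\G\otimes H=\bigoplus_g H\). For \(\varphi\in C_0(\G\times Y)\) put \(\varphi_g:=\varphi(g,\cdot)\). The action of \(\varphi\), the group action and the operator are
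\[
\begin{array}{llll}
\bigoplus_g u_g^*\pi(\varphi_g)u_g,\quad & \lambda\otimes 1,\quad & 1\otimes F\qquad & \text{for } s_*([\G]\times x_0),\\[3pt]
\bigoplus_g \pi(\varphi_g), & \lambda\otimes u, & 1\otimes F & \text{for } [\G]\times x.
\end{array}
\]
Conjugation by the unitary \(\bigoplus_g u_g\) carries the first row to the second, except that the operator becomes \(\bigoplus_g u_gFu_g^*\). This is a locally compact perturbation of \(1\otimes F\), because each \((u_gFu_g^*-F)\pi(\varphi_g)\) is compact and \(\|\varphi_g\|\to0\) as \(g\to\infty\).
\end{proof}

\begin{proposition}\label{prop:exchange}
\([\ev]\times[Z]=(-1)^d\,[Z]\times[\ev]\) in \(\K^\G_d(Z\times Z)\).
\end{proposition}

\begin{proof}
By the Cartan--Hadamard theorem, \(\exp_o\) is a diffeomorphism and all geodesics of \(Z\) minimize distance. Let \(\gamma_z(t):=\exp_o(t\exp_o^{-1}z)\), for \(t\in\R\), be the geodesic with \(\gamma_z(0)=o\) and \(\gamma_z(1)=z\). We slide the segment from \(o\) to \(z\) backwards along this geodesic until its far end reaches \(o\). That is, we consider the \(\G\)-maps
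\[ h_t\colon\G\times Z_0\to Z\times Z,\qquad h_t(g,z):=\bigl(g\gamma_z(-t),\,g\gamma_z(1-t)\bigr),\qquad 0\le t\le1. \]

This homotopy is proper. Indeed, suppose that both coordinates of \(h_t(g,z)\) lie within distance \(R\) of \(o\). The distance between them is \(\dist(o,z)\), so \(\dist(o,z)\le2R\). The point \(go\) lies on the segment joining them, so \(\dist(o,go)\le3R\), which leaves finitely many possibilities for \(g\).

Now \(h_0=m\) and \(h_1=\flip\circ m\circ(\id\times\sigma)\), where \(\sigma(z):=\gamma_z(-1)\). The map \(\sigma\) is conjugate by \(\exp_o\) to \(-\id\) on \(\R^d\), so it acts on the non-equivariant group \(\K_d(Z)\cong\Z\) by \((-1)^d\). Apply \((h_0)_*=(h_1)_*\) to \([\G]\times[Z]_0\). By Lemma \ref{lem:shear} we get
\[ [\ev]\times[Z]=(-1)^d\,\flip_*([\ev]\times[Z])=(-1)^d\,[Z]\times[\ev], \]
the last step because \([\ev]\) has degree zero.
\end{proof}

\begin{remark}\label{rem:sign}
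In \cite{Em} the exchange is made without a sign, on the grounds that the two projections \(Z\times Z\to Z\) are \(\G\)-homotopic. The projections are not proper, so some further argument is required, and the sign does occur. For \((\G,Z)=(\Z,\R)\), the two products are the classes of the two coordinate axes in the cylinder \(\R^2/\Z(1,1)\), and the proper map \((x,y)\mapsto y-x\) sends them to opposite generators of \(\K_1(\R)\). In the proof below this sign cancels against the one in the Leibniz rule.
\end{remark}

\section{The Dirac class of the boundary action}

Assume from now on that \(Z\) is negatively curved, and let \(\cZ=Z\cup\bZ\) be its geodesic compactification. By co-compactness the curvature is bounded away from zero. So \(\G\) is hyperbolic, and the orbit map extends to a continuous \(\G\)-map \(\overline{\G}\to\cZ\) from the Gromov compactification, which identifies \(\bd\G\) with \(\bZ\) (see \cite[III.H.3]{BH}). The action on \(\bd\G\) is amenable (\cite{Ada}; see also Germain's appendix to \cite{AR}). Hence \(C(\bd\G)\rtimes\G\) is nuclear and equal to the reduced crossed product, and the extension
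\begin{equation}\label{eq:extension}
0\to C_0(\G)\rtimes\G\cong\Comp(l^2\G)\to C(\overline{\G})\rtimes\G\to C(\bd\G)\rtimes\G\to0
\end{equation}
has a class \([\bd_\G]\in\K^1(C(\bZ)\rtimes\G)\cong\K^\G_{-1}(\bZ)\).

\begin{theorem}[Emerson]\label{thm:main}
Let \((\G,Z)\) be a smooth \(\K\)-oriented group, possibly with torsion, and suppose that \(Z\) has negative curvature. Then the action of \(\G\) on \(\bZ\) has a \(\KK\)-orientation for which the Dirac class exists, is unique, and is the class of the boundary extension:
\[ [\widehat{\G\ltimes\bZ}]=[\bd_\G]\in\K^1(C(\bZ)\rtimes\G). \]
\end{theorem}

\subsection{Boundary maps}

We first recall the formal properties of the boundary map. By a \emph{pair} \((Y,A)\) we mean a \(\G\)-space \(Y\) with a closed invariant subset \(A\) on which \(\G\) acts amenably. Put \(U:=Y\setminus A\). As \(C_0(A)\rtimes\G\) is nuclear \cite{AR}, the extension
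\[ 0\to C_0(U)\rtimes\G\to C_0(Y)\rtimes\G\to C_0(A)\rtimes\G\to0 \]
is semisplit \cite{CE}. Kasparov product with its class is the boundary map
\[ \bd\colon\K^\G_n(U)\to\K^\G_{n-1}(A). \]
No equivariant splitting is involved.

\begin{lemma}\label{lem:boundary}
Let \((Y,A)\) be a pair and \(x\in\K^\G_*(U)\).
\begin{itemize}
\item[a)] If \((Y',A')\) is a pair and \(f\colon Y\to Y'\) is a proper \(\G\)-map with \(f^{-1}(A')=A\), then \(\bd f_*x=f_*\bd x\).
\item[b)] \((\bd x)_0=\bd(x_0)\).
\item[c)] If \(w\in\K^\G_k(Z)\), then \(\bd(w\times x)=(-1)^k\,w\times\bd x\) for the pair \((Z\times Y,Z\times A)\).
\end{itemize}
\end{lemma}

\begin{proof}
The \(\G\)-space \(T:=(\{0\}\times Y)\cup([0,1)\times A)\) contains \(U\) and \((0,1)\times A\) as open subsets, and \(C_0(T)\rtimes\G\) is the mapping cone of the quotient map of the extension. For a semisplit extension, the inclusion of the ideal in the mapping cone is a \(\KK\)-equivalence, and the boundary map is obtained from its inverse and the inclusion of the suspended quotient \cite[19.5]{Bl}. In other words, \(x\) is the restriction of a unique \(\tilde x\in\K^\G_*(T)\), and \(\bd x\) is characterized by
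\[ \tilde x|_{(0,1)\times A}=\iota\times\bd x, \]
where \(\iota\) is a fixed generator of \(\K_1((0,1))\).

Pushing forward by \(f\), forgetting the action, and multiplying by \(w\) all commute with restriction to these open sets. This gives a) and b). For c), the class \(w\times\tilde x\) on \(Z\times T\) restricts to \(w\times x\) and to \(w\times\iota\times\bd x\), and moving \(\iota\) to the front costs \((-1)^k\).
\end{proof}

The class \([\G]\) is the standard generator of \(\K^0(\Comp(l^2\G))\), so the class of \eqref{eq:extension} is \(\bd[\G]\), for the pair \((\overline{\G},\bd\G)\). By a), applied to \(\overline{\G}\to\cZ\),
\begin{equation}\label{eq:bdev}
[\bd_\G]=\bd[\ev].
\end{equation}

\subsection{Orientation of the sphere at infinity}

Let \(B\) be the closed unit ball of \(T_oZ\), with interior \(B^\circ\) and boundary \(S\). The spin\(^c\)-structure of \(T_oZ\) and the unit normal field give \(S\) its boundary spin\(^c\)-structure, and in ordinary \(\K\)-homology
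\begin{equation}\label{eq:ball}
\bd[B^\circ]=[S]\in\K_{d-1}(S);
\end{equation}
see \cite[Proposition 11.2.15]{HR}. Reversing the normal changes the sign of \([S]\), and we take the direction for which \eqref{eq:ball} holds as written.

Let \(p\colon SZ\to Z\) be the unit sphere bundle. Sending a unit vector to its foot point and the endpoint of its geodesic ray is a \(\G\)-homeomorphism \(SZ\cong Z\times\bZ\) over \(Z\) (see \cite[Section 2]{EO}). This makes \(Z\times\bZ\) an equivariant bundle of smooth spheres. If \(V\) is its vertical tangent bundle, the unit normal field gives an equivariant isomorphism \(\R\oplus V\cong p^*TZ\), so \(V\) inherits an equivariant spin\(^c\)-structure from \(TZ\). This is the \(\KK\)-orientation of Theorem \ref{thm:main}. Its fibre over \(o\) is the spin\(^c\)-manifold \(S\).

\begin{lemma}\label{lem:sphere}
If \([\bZ]\) is a transverse Dirac class for this \(\KK\)-orientation, then
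\[ [\ev]\times[\bZ]=[\ev]\times\bd[Z]. \]
\end{lemma}

\begin{proof}
The diffeomorphism \(B^\circ\to Z\), \(v\mapsto\exp_o\bigl(v/\sqrt{1-|v|^2}\bigr)\), extends to a homeomorphism \(\Phi\colon B\to\cZ\) which sends \(v\in S\) to the endpoint of its ray \cite[Section 2]{EO}. It preserves orientation, and a spin\(^c\)-structure on a contractible manifold is determined by its orientation, so \(\Phi_*[B^\circ]=[Z]_0\). By \eqref{eq:underlying}, \eqref{eq:ball} and Lemma \ref{lem:boundary} a), b),
\[ [\bZ]_0=\Phi_*[S]=\Phi_*\bd[B^\circ]=\bd([Z]_0)=(\bd[Z])_0. \]
Now use Lemma \ref{lem:shear}.
\end{proof}

\subsection{End of the proof}

By Proposition \ref{prop:unique}, the action has a unique transverse Dirac class \([\bZ]\) and a unique Dirac class. It remains to check that \([\bd_\G]\) satisfies the equation defining the latter. Using the boundary map of the pair \((Z\times\cZ,Z\times\bZ)\), we have
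\begin{align*}
[\ev]\times[\bZ]&=[\ev]\times\bd[Z] &&\text{by Lemma \ref{lem:sphere}}\\
&=\bd\bigl([\ev]\times[Z]\bigr) &&\text{by Lemma \ref{lem:boundary} c)}\\
&=(-1)^d\,\bd\bigl([Z]\times[\ev]\bigr) &&\text{by Proposition \ref{prop:exchange}}\\
&=[Z]\times\bd[\ev] &&\text{by Lemma \ref{lem:boundary} c)}\\
&=\Loc([\bd_\G]) &&\text{by \eqref{eq:bdev}.}
\end{align*}
This proves Theorem \ref{thm:main}. \qed

\begin{remark}
Strict negativity of the curvature served only to provide amenability and to interpret \(\bd[\ev]\) in terms of the Gromov compactification. The same proof shows that \(\bd[\ev]\) is the Dirac class whenever \(Z\) is nonpositively curved and \(\G\) acts amenably on \(\bZ\), for example for \((\Z^d,\R^d)\).
\end{remark}

\section{The index pairing}

We finish by recalling how the theorem computes the index map of the boundary extension, as in \cite[Section 8]{Em}. Let \(\G\) be torsion-free, let \(SM\) be the unit sphere bundle of \(M:=\G\backslash Z\), and let \(i\colon S\to SM\) be the inclusion of the fibre over \(\G o\). The algebra \(C_0(Z\times\bZ)\rtimes\G\) is Morita equivalent to \(C(SM)\). Kasparov product with the descent of \([Z]\otimes1_{C(\bZ)}\) is therefore a map
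\[ \hat\mu\colon\K^{d-1}(SM)\to\K_1(C(\bZ)\rtimes\G), \]
which is the form of the Baum--Connes assembly map used in \cite{Em}.

\begin{corollary}
\(\Loc([\bd_\G])\) corresponds to the class \(i_*[S]\in\K_{d-1}(SM)\) of the fibre, and for all \(a\in\K^{d-1}(SM)\),
\[ \langle\hat\mu(a),[\bd_\G]\rangle=\langle i^*a,[S]\rangle. \]
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, Lemma \ref{lem:shear} and \eqref{eq:underlying}, \(\Loc([\bd_\G])\) is the image of \([\G]\times[S]\) under the map \(\G\times S\to SZ\), \((g,v)\mapsto gv\). On dividing by \(\G\), the class \([\G]\times[S]\) becomes \([S]\) and the map becomes \(i\). Associativity of the Kasparov product then gives \(\langle\hat\mu(a),[\bd_\G]\rangle=\langle a,\Loc([\bd_\G])\rangle=\langle a,i_*[S]\rangle=\langle i^*a,[S]\rangle\).
\end{proof}

\end{document}
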